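\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newenvironment{demo}{\noindent{\sl Proof}. \ }{\hfill$\square$\bigskip}
\newtheorem{stheorem}{Theorem}[subsection]
\newtheorem{sprop}[stheorem]{Proposition}
\newtheorem{slemma}[stheorem]{Lemma}
\numberwithin{equation}{section}

\def\half{\frac{1}{2}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\ep{\varepsilon}
\def\omb{\overline\omega}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{A Short Proof of Blache's Theorem on\\
Backward Stochastic Differential Equations\\ on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blache proved existence and uniqueness for BSDEs with drift in a strictly
convex domain with convex geometry, when either the drift does not depend
on $Z$ or the manifold is Cartan--Hadamard. We give a short proof which
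treats both cases at once and needs neither restriction. It rests on one
stability inequality and one contraction, applied between the exit times
of a solution that is already known.
\end{abstract}

\section{Introduction}

\subsection{Martingales with drift on a manifold}

Throughout, $T$ is a finite horizon, $W$ is a Brownian motion in
$\R^{d_W}$, and repeated upper and lower indices are summed.

Let $M$ be a manifold with a connection $\Gamma$. In a chart, the search
for a $\Gamma$-martingale ending at a given random point $U$ is a backward
stochastic differential equation (BSDE). Blache \cite{B1} added a drift
$f$ and studied
$$
(M+D)\quad
\left\{
\begin{array}{l}
dX_t=Z_t\,dW_t+\Big(f(B_t,X_t,Z_t)
   -\half\Gamma_{jk}(X_t)\big([Z_t]^k\,\big|\,[Z_t]^j\big)\Big)dt,\\[1mm]
X_T=U.
\end{array}
\right.
$$
Here $\Gamma_{jk}$ is the vector of Christoffel symbols
$(\Gamma^i_{jk})_i$, $[z]^j$ is the $j$-th row of the matrix $z$, and
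$(\cdot|\cdot)$ is the Euclidean inner product. The $\R^d$-valued process
$B$ is a diffusion in \cite{B1}; for us it is any progressive process.
The difficulty is that $(M+D)$ is a system with quadratic growth in $Z$.

\subsection{Earlier work and outline}

The case $f=0$ was solved, under various convexity assumptions, by Kendall
\cite{K90}, Picard \cite{P}, Darling \cite{D} and Arnaudon \cite{A}. For
general $f$, the proof in \cite{B1} reduces to smooth Markovian terminal
values, truncates the generator, solves a quasilinear parabolic system,
bounds its gradient, and removes a mollification of $f$. When $f$ depends
on $z$ it also uses Jacobi fields and exponential moments of
$\int\|Z\|^2dt$. The sequel \cite{B2} keeps this scheme. Later approaches
concern other settings: Markovian systems \cite{XZ}, systems with a small
a priori BMO bound \cite{HR}, or reflection in planar domains \cite{ACNR}.

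Our proof uses It\^o's formula, martingale representation and Banach's
fixed point theorem, and it never modifies the equation. Section \ref{s2}
collects elementary bounds. Section \ref{s3} shows that solutions depend
in a Lipschitz way on their terminal values, which gives uniqueness.
Section \ref{s4} deduces that the terminal value of a solution can always
be moved by a fixed amount $\ep$ in $L^\infty$. Finitely many such moves
lead from a constant to any $U$.

Several ideas are borrowed, although every step is proved below.
Uniqueness through a convex function of two points is Emery's method
\cite{E}, and our weighted function is modelled on those of Emery
\cite[(4.59)]{E} and Kendall \cite{K91}. The coordinate bounds
\eqref{fcoord}, the Taylor estimate \eqref{DG}, and the use of a function
of $\chi$ to confine the solution come from \cite{B1}. The contraction is
a form of Tevzadze's argument for small data \cite{T}. Deforming the
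terminal value from a constant goes back, for martingales, to Picard
\cite{P} and Arnaudon \cite{A}. The latter paper also works up to stopping
times that equal $T$ with high probability. It is the closest precedent
for Section \ref{s4}, and we claim no priority for that scheme when $f=0$.
Other quadratic systems are cut into small pieces in \cite{F,HR,W}. What
we add is the inequality of Lemma \ref{phi}, valid for every connection
and every admissible drift, and the observation that together with the
contraction it gives the whole theorem.

\subsection{Notations and hypotheses}
\label{hyp}

The hypotheses are those of \cite{B1}. As there, existence is proved for
the augmented filtration $(\cF_t)$ of $W$. In this filtration every local
martingale is a constant plus an integral $\int Z\,dW$, with $Z$
progressive and $\int_0^T\|Z\|^2dt<\infty$ a.s.\ \cite[V.3]{RY}.
Uniqueness holds in any filtration for which $W$ is a Brownian motion.

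The manifold $M$ is Riemannian, of dimension $n$, with distance $\delta$.
The connection $\Gamma$ is smooth and torsion-free, and need not be
related to the metric. Geodesics, Hessians and convexity refer to
$\Gamma$, or to the product connection on $M\times M$. We write $|u|$ and
$\|z\|$ for the Euclidean norms of vectors and matrices, and $|u|_M$,
$\|z\|_M$ for the Riemannian ones. The letter $C$ denotes a deterministic
constant, independent of the solutions considered, which may change from
line to line. The relation $a\approx b$ means $a/C\le b\le Ca$.

Let $O$ be an open set, relatively compact in a chart and identified with
a subset of $\R^n$, in which any two points are joined by exactly one
$O$-valued geodesic. Let $\omega\neq\emptyset$ be open and relatively
compact in $O$. We make two geometric assumptions.
\begin{itemize}
\item $\omb=\{\chi\le c\}$, where $\chi$ is smooth and convex on $O$, and
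$\Hess\chi$ is positive definite (on $\omb$ is enough).
\item There is a function $\Psi$, smooth and convex near $\omb\times\omb$,
with $\Psi\approx\delta^p$ on $\omb\times\omb$ for some $p\ge2$.
Smoothness forces $p$ to be an even integer.
\end{itemize}
Let $P$ be the Riemannian parallel transport along the geodesic from $x$
to $x'$. The drift satisfies, for some constants $L,L_2$, some $x_0\in O$,
and all arguments with $x,x'\in O$,
\begin{align}
|Pf(b,x,z)-f(b',x',z')|_M
 &\le L\big(|b-b'|+\delta(x,x')\big)\big(1+\|z\|_M+\|z'\|_M\big)\nonumber\\
 &\quad+L\,\|Pz-z'\|_M, \label{lip}\\
|f(b,x_0,0)|_M&\le L_2. \label{bound}
\end{align}
Finally, it points outward:
$$
(H)\qquad D\chi(x)\langle f(b,x,z)\rangle\ge0
\quad\hbox{for all $b$, $z$ and all $x\in\partial\omb$.}
$$

\subsection{The main result}

\begin{stheorem}
\label{main}
Assume the hypotheses of Subsection \ref{hyp}, and let $U$ be
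$\cF_T$-measurable with values in $\omb$. Then $(M+D)$ has exactly one
solution $(X,Z)$ such that $X$ is continuous and $\omb$-valued and
$\E\int_0^T\|Z_t\|^2dt<\infty$.
\end{stheorem}

Theorem 1.4.1 of \cite{B1} is this statement under either of two further
assumptions:
\begin{itemize}
\item[(i)] $f$ does not depend on $z$;
\item[(ii)] $M$ is a Cartan--Hadamard manifold with its Levi-Civita
connection (one may then take $\Psi=\delta^2$).
\end{itemize}
We shall use neither.

\section{Preliminary results}
\label{s2}

\subsection{The drift in coordinates}

Let $e(x)$ be the Euclidean distance from $x$ to $\omb$. Fix $r_0>0$ and
$\alpha>0$ such that the compact set $K=\{e\le2r_0\}$ lies in $O$ and
$\Hess\chi\ge4\alpha I$ on $K$. On $K$, the Riemannian and Euclidean norms
are equivalent, and so are the two distances. For two pairs $(x,z)$ and
$(x',z')$ we always write
$$
\rho=|x-x'|,\qquad \Delta=\|z-z'\|,\qquad N=1+\|z\|+\|z'\|.
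$$
Put $f_t(x,z)=f(B_t,x,z)$. Then, for $x,x'\in K$,
\begin{equation}
|f_t(x,z)|\le C(1+\|z\|),\qquad
|f_t(x,z)-f_t(x',z')|\le C(\rho N+\Delta).
\label{fcoord}
\end{equation}
The first bound follows from \eqref{bound} and from \eqref{lip} with
$(b',x',z')=(b,x_0,0)$, because $P$ is an isometry. It implies the second
when $\rho$ is bounded away from $0$. Near the diagonal, $P$ is a smooth
function of $(x,x')$ equal to $I$ when $x=x'$. Hence $\|P-I\|\le C\rho$
there, and the second bound follows from \eqref{lip} and the first.

The equation reads $dX_t=Z_t\,dW_t+F_t(X_t,Z_t)\,dt$, where
$$F_t(x,z)=f_t(x,z)-\half\Gamma_{jk}(x)\big([z]^k\,\big|\,[z]^j\big).$$
By \eqref{fcoord}, there is a constant $C_0$ such that, for $x,x'\in K$,
\begin{equation}
\begin{aligned}
|F_t(x,z)|&\le C_0(1+\|z\|^2),\\
|F_t(x,z)-F_t(x',z')|&\le C_0(\rho N^2+N\Delta).
\end{aligned}
\label{F}
\end{equation}

\subsection{It\^o's formula on a stochastic interval}

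Let $\sigma\le\tau\le T$ be stopping times. A \emph{solution on
$[\sigma;\tau]$} is a progressive pair $(X,Z)$ defined on this interval,
with $X$ continuous and $\int_\sigma^\tau\|Z\|^2dt<\infty$ a.s., which
satisfies $dX=Z\,dW+F(X,Z)\,dt$ there. We often name it by $X$ alone.

For a $C^2$ function $h$, recall that
$(\Hess h)_{jk}=\partial_{jk}h-\Gamma^i_{jk}\partial_ih$. By It\^o's
formula, $h(X)$ is a local martingale plus $\int\cL h\,dt$, where
$$
\cL h=\half\Hess h(x)\langle z,z\rangle+Dh(x)\langle f_t(x,z)\rangle
$$
is evaluated at $(X_t,Z_t)$ and the Hessian is summed over the columns of
$z$. Suppose that $X$ stays in a compact set on which $h\ge0$ and
$\cL h\ge-\lambda h$ for all $t$ and $z$, with $\lambda\ge0$. Then
$e^{\lambda t}h(X_t)$ is a bounded local submartingale on $[\sigma;\tau]$,
so
\begin{equation}
h(X_\sigma)\le e^{\lambda T}\,\E[h(X_\tau)\,|\,\cF_\sigma].
\label{sub}
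\end{equation}
All this applies equally to a function $h(x,x')$ and a pair of solutions.
One uses the product connection, the matrix obtained by stacking $z$ and
$z'$, and the drift $(f_t(x,z),f_t(x',z'))$.

\subsection{Two consequences of strict convexity}

\begin{slemma}
\label{inv}
Let $(X,Z)$ be a $K$-valued solution on $[\sigma;\tau]$. Then
\begin{itemize}
\item[(a)] $\E\int_\sigma^\tau\|Z_t\|^2dt<\infty$;
\item[(b)] if $X_\tau\in\omb$ a.s., then $X$ stays in $\omb$.
\end{itemize}
\end{slemma}

\begin{demo}
(a) On $K$ we have
$\cL\chi\ge2\alpha\|z\|^2-C(1+\|z\|)\ge\alpha\|z\|^2-C$. It\^o's formula
and localization give
$\alpha\,\E\int_\sigma^\tau\|Z\|^2dt\le2\sup_K|\chi|+CT$.

(b) We first check that $e\le C(\chi-c)$ on $K\setminus\omb$. Since $\chi$
is not constant on $\omega$, some point $o$ has $\chi(o)<c$. By convexity
along the geodesics from $o$, $D\chi$ does not vanish on $\{\chi=c\}$.
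Thus $\chi-c$ is a local coordinate near each point of this compact set,
which gives the inequality in a neighbourhood of it. On the rest of
$K\setminus\omb$, the function $\chi-c$ has a positive lower bound.

Now let $x\in K\setminus\omb$, and let $y\in\partial\omb$ satisfy
$|x-y|=e(x)$. By $(H)$ at $(y,z)$ and by \eqref{fcoord},
$$D\chi(x)\langle f_t(x,z)\rangle\ge-C\,e(x)(1+\|z\|).$$
Since $e$ is bounded on $K$, it follows that
$$
\cL\chi\ge2\alpha\|z\|^2-C\,e(x)(1+\|z\|)\ge-C\,e(x)\ge-C(\chi(x)-c).
$$
The $C^2$ function $h=((\chi-c)^+)^3$ therefore satisfies
$$\cL h\ge3((\chi-c)^+)^2\,\cL\chi\ge-Ch\quad\hbox{on }K.$$
As $h(X_\tau)=0$, inequality \eqref{sub} on the intervals
$[(t\vee\sigma)\wedge\tau;\tau]$ and the continuity of $X$ give $h(X)=0$
throughout.
\end{demo}

\section{The uniqueness property}
\label{s3}

Put $q=2p$. We combine two functions of size $\rho^q$. The first gains a
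term in $\Delta^2$ and loses one in $N^2$. The second gains a term in
$N^2$.

\subsection{A function on the product}

\begin{slemma}
\label{phi}
There are a smooth function $\Phi\approx\rho^q$ on $\omb\times\omb$ and a
constant $\lambda\ge0$ such that $\cL\Phi\ge-\lambda\Phi$ on this set, for
all $t,z,z'$.
\end{slemma}

\begin{demo}
{\it First Step: the Euclidean distance.}
For two solutions, $X-X'$ has diffusion coefficient $Z-Z'$ and drift
$F(X,Z)-F(X',Z')$. The Euclidean Hessian of $v\mapsto|v|^q$ is at least
$q|v|^{q-2}I$. Computing $\cL$ in this way, and using \eqref{F}, $q\ge4$
and Young's inequality, we get
\begin{equation}
\cL(\rho^q)\ge\frac q2\rho^{q-2}\Delta^2-qC_0\rho^{q-1}(\rho N^2+N\Delta)
\ge\rho^{q-2}\Delta^2-C_1\rho^qN^2
\label{L1}
\end{equation}
for some constant $C_1>0$.

\medskip
{\it Second Step: a weighted form of $\Psi$.}
Let
$$w(x,x')=1+2c-\chi(x)-\chi(x'),\qquad G=\Psi^2/w.$$
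On $\omb\times\omb$ we have $1\le w\le C$. So $G$ is smooth near this set,
and $G\approx\rho^q$ on it. The chain rule gives
$$
\Hess G=\frac2w\Big(D\Psi-\frac\Psi wDw\Big)^{\otimes2}
+\frac{2\Psi}w\Hess\Psi-\frac{\Psi^2}{w^2}\Hess w.
$$
The first two terms are nonnegative and $-\Hess w\ge4\alpha I$. Hence
\begin{equation}
\Hess G\ge C^{-1}\rho^q\,I.
\label{HG}
\end{equation}

To bound $DG$, use the coordinates $(v,y)=(x-x',x')$. Since $G=O(|v|^q)$,
every $v$-derivative of $G$ of order less than $q$ vanishes at $(0,y)$ for
$y\in\omega$. Differentiating in $y$ shows that the same is true of
$\partial_yG$. By continuity, both facts hold for $y\in\omb$. Taylor's
formula in $v$ now gives $|\partial_vG|\le C\rho^{q-1}$ and
$|\partial_yG|\le C\rho^q$ for small $\rho$, and by compactness on all of
$\omb\times\omb$. In the original coordinates this says that
\begin{equation}
|DG\langle(u,u')\rangle|\le C\big(\rho^{q-1}|u-u'|+\rho^q|u'|\big).
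\label{DG}
\end{equation}
Combine \eqref{HG}, \eqref{DG} and \eqref{fcoord} with
$\|z\|^2+\|z'\|^2\ge N^2/3-1$ and $N\ge1$. We obtain constants
$\beta,C_2>0$ such that
\begin{equation}
\cL G\ge\beta\rho^qN^2-C_2\big(\rho^qN+\rho^{q-1}\Delta\big).
\label{L2}
\end{equation}

\medskip
{\it Conclusion.}
Let $A=(C_1+1)/\beta$ and $\Phi=\rho^q+AG$. By \eqref{L1} and \eqref{L2},
$$
\cL\Phi\ge\rho^{q-2}\big(\Delta^2-AC_2\,\rho\Delta\big)
+\rho^q\big(N^2-AC_2N\big)\ge-\half A^2C_2^2\,\rho^q.
$$
Since $\rho^q\le\Phi$, we can take $\lambda=A^2C_2^2/2$.
\end{demo}

\subsection{Stability and uniqueness}

\begin{sprop}
There is a constant $\Lambda$ such that any two $\omb$-valued solutions on
any interval $[\sigma;\tau]$ satisfy
\begin{equation}
\|X_\sigma-X'_\sigma\|_{L^m}\le\Lambda\,\|X_\tau-X'_\tau\|_{L^m}
\qquad\hbox{for $m=q$ and $m=\infty$.}
\label{stab}
\end{equation}
In particular, the uniqueness assertion of Theorem \ref{main} holds.
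\end{sprop}

\begin{demo}
Inequality \eqref{sub} for $h=\Phi$ gives
$$
|X_\sigma-X'_\sigma|^q\le\Lambda^q\,
\E\big[|X_\tau-X'_\tau|^q\,\big|\,\cF_\sigma\big],
$$
and \eqref{stab} follows. If two solutions on $[0;T]$ have $X_T=X'_T$,
then $X_t=X'_t$ a.s.\ for each $t$, so $X=X'$ by continuity. The quadratic
variation $\int_0^T\|Z-Z'\|^2dt$ of $X-X'$ is then zero.
\end{demo}

\section{Existence results}
\label{s4}

The construction has three stages.
\begin{enumerate}
\item Solve on a short stochastic interval, when the terminal value is
close to a point known at the start (Subsection \ref{s41}).
\item Use these local solutions to move the terminal value of a given
solution by a fixed amount (Subsection \ref{s42}).
\item Start from a constant and reach $U$ (Subsection \ref{s43}).
\end{enumerate}

\subsection{Terminal values with small oscillation}
\label{s41}

Fix $r\in\,]0;r_0]$ such that $C_0(66r^2+13r)\le\half$.

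\begin{sprop}
\label{local}
Let $\sigma\le\tau\le T$ be stopping times with $\tau-\sigma\le r^2$. Let
$a$ be $\cF_\sigma$-measurable and $\xi$ be $\cF_\tau$-measurable, both
$\omb$-valued, with $|\xi-a|\le r$. Then there is an $\omb$-valued
solution on $[\sigma;\tau]$ with $X_\tau=\xi$.
\end{sprop}

\begin{demo}
We look for the drift of the solution as a fixed point. For a progressive
process $g$, put
$$
\|g\|_*=\sup_{t\le T}\Big\|\,\E\Big[\int_t^T|g_s|\,ds\,\Big|\,\cF_t\Big]
\Big\|_{L^\infty}.
$$
This norm is complete: a Cauchy sequence converges in
$L^1([0;T]\times\Omega)$, and then for $\|\cdot\|_*$ by Fatou's lemma. For
scalar processes, the Cauchy--Schwarz inequality gives
$\|gh\|_*^2\le\|g^2\|_*\|h^2\|_*$.

\medskip
{\it First Step: the linear equation.}
Let $\eta$ be $\cF_T$-measurable, and suppose that $|\eta|\le\theta$ and
$\|g\|_*\le\theta$ for a constant $\theta$. By martingale representation,
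$$Y_t=\E\Big[\eta-\int_t^Tg_s\,ds\,\Big|\,\cF_t\Big]$$
satisfies $dY=Z\,dW+g\,dt$ for some $Z$, and $(Y,Z)$ is linear in
$(\eta,g)$. Moreover,
\begin{equation}
|Y|\le2\theta,\qquad\big\|\,\|Z\|^2\big\|_*\le5\theta^2.
\label{lin}
\end{equation}
The first bound is clear. For the second, It\^o's formula for $|Y|^2$ and
localization give
$$
\E\Big[\int_t^T\|Z_s\|^2ds\,\Big|\,\cF_t\Big]\le
\E\Big[|\eta|^2+2\int_t^T|Y_s||g_s|\,ds\,\Big|\,\cF_t\Big]\le5\theta^2.
$$

\medskip
{\it Second Step: the contraction.}
Let $J=[\sigma;\tau]$. Let $\cB$ be the complete metric space of
$\R^n$-valued progressive processes $g$ that vanish outside $J$ and have
$\|g\|_*\le r$. For $g\in\cB$, take $(Y,Z)$ as above with $\eta=\xi-a$,
and put $X=a+Y$ on $J$. Then $X$ is $K$-valued by \eqref{lin}. Also
$X_\tau=\xi$, because $\eta$ is $\cF_\tau$-measurable and $g$ vanishes
after $\tau$. Define
$$\Theta(g)=1_J\,F(X,Z).$$
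By \eqref{F}, \eqref{lin} and $\|1_J\|_*\le r^2$, we have
$\|\Theta(g)\|_*\le6C_0r^2\le r$. So $\Theta$ maps $\cB$ into itself.

Let $g,g'\in\cB$ and $\theta=\|g-g'\|_*$. Applying \eqref{lin} to
$(0,g-g')$ gives $|X-X'|\le2\theta$ and
$\big\|\,\|Z-Z'\|^2\big\|_*\le5\theta^2$. For $N=1+\|Z\|+\|Z'\|$ we have
$\|1_JN^2\|_*\le3(r^2+5r^2+5r^2)=33r^2$. Hence \eqref{F} yields
$$
\|\Theta(g)-\Theta(g')\|_*\le C_0\big(66r^2+\sqrt{165}\,r\big)\theta
\le\frac\theta2.
$$
The fixed point of $\Theta$ gives a $K$-valued solution ending at $\xi$.
It stays in $\omb$ by Lemma \ref{inv}(b).
\end{demo}

\subsection{Moving the terminal value}
\label{s42}

From now on all solutions are $\omb$-valued. Fix a deterministic interval
$[t_0;t_1]\subset[0;T]$ of length at most $r^2$. Call a random variable
\emph{attainable} if it is the terminal value of a solution on
$[t_0;t_1]$. Put
$$\ep=\frac r{1+\Lambda}.$$

\begin{sprop}
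\label{move}
Let $U$ be attainable, and let $V$ be $\cF_{t_1}$-measurable and
$\omb$-valued with $|V-U|\le\ep$. Then $V$ is attainable.
\end{sprop}

\begin{demo}
Let $X$ be the solution ending at $U$. Define $\tau_0=t_0$ and
$$
\tau_{j+1}=t_1\wedge\inf\{t\in[\tau_j;t_1]:\ |X_t-X_{\tau_j}|\ge\ep\}.
$$
The paths of $X$ are uniformly continuous. So
$|X_{\tau_{j+1}}-X_{\tau_j}|\le\ep$, and the events
$\Omega_k=\{\tau_k=t_1\}$ increase to an event of probability one.
Proposition \ref{local} with $a=X_{\tau_j}$ gives the following fact.
\begin{itemize}
\item[$(*)$] Every $\omb$-valued, $\cF_{\tau_{j+1}}$-measurable $\xi$ with
$|\xi-X_{\tau_{j+1}}|\le\Lambda\ep$ is the terminal value of a solution on
$[\tau_j;\tau_{j+1}]$.
\end{itemize}

{\it First Step: a bounded number of intervals.}
Let $V_k$ equal $V$ on $\Omega_k$ and $U$ elsewhere. We construct
backwards a solution $X^k$ ending at $V_k$. On $[\tau_k;t_1]$ take
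$$X^k=X+(V-U)1_{\Omega_k},\qquad Z^k=Z.$$
This is a solution, because the added variable is $\cF_{\tau_k}$-measurable
and vanishes unless the interval is a single point.

Suppose that $X^k$ has been constructed on $[\tau_{j+1};t_1]$ for some
$j<k$. Since $|V_k-U|\le\ep$, inequality \eqref{stab} with $m=\infty$ on
that whole interval gives
$$|X^k_{\tau_{j+1}}-X_{\tau_{j+1}}|\le\Lambda\ep.$$
By $(*)$, $X^k$ extends to $[\tau_j;t_1]$. After $k$ steps it is a
solution on $[t_0;t_1]$.

\medskip
{\it Second Step: all the intervals.}
By bounded convergence, $V_k\to V$ in $L^q$. So, by \eqref{stab} with
$m=q$, for each $j$ the sequence $(X^k_{\tau_j})_k$ has a limit $\xi_j$ in
$L^q$. This limit is $\cF_{\tau_j}$-measurable and $\omb$-valued, and it
equals $V$ on $\Omega_j$. By \eqref{stab} with $m=\infty$, each
$X^k_{\tau_j}$ is within $\Lambda\ep$ of $X_{\tau_j}$, hence so is
$\xi_j$.

Thus $(*)$ provides a solution $Y^j$ on $[\tau_j;\tau_{j+1}]$ ending at
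$\xi_{j+1}$. It starts at $\xi_j$, since
$$
\|Y^j_{\tau_j}-X^k_{\tau_j}\|_{L^q}\le
\Lambda\,\|\xi_{j+1}-X^k_{\tau_{j+1}}\|_{L^q}\longrightarrow0
\qquad(k\to\infty).
$$
The $Y^j$ therefore join into a solution on $[t_0;\tau_k]$ for every $k$.
Almost every path lies in some $\Omega_k$, and then consists of finitely
many pieces and ends at $\xi_k=V$. So the joined process is a solution on
$[t_0;t_1]$ with terminal value $V$.
\end{demo}

\subsection{The solution on the whole interval}
\label{s43}

We now prove the existence assertion of Theorem \ref{main}. Keep
$[t_0;t_1]$ as above and fix $o\in\omb$. The constant $o$ is attainable,
by Proposition \ref{local} with $a=\xi=o$.

Let $V$ be any $\cF_{t_1}$-measurable variable with values in $\omb$. By
compactness, there is an $\cF_{t_1}$-measurable $V'$ with finitely many
values $x_1,\dots,x_l\in\omb$ such that $|V-V'|\le\ep$. The geodesic
$\gamma_i:[0;1]\to O$ from $o$ to $x_i$ stays in $\omb$, since $\chi$ is
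convex. Put $V^s=\gamma_i(s)$ on $\{V'=x_i\}$. For a large integer $k$,
consecutive terms of the sequence
$$o=V^0,\quad V^{1/k},\quad V^{2/k},\quad\dots,\quad V^1=V',\quad V$$
differ by at most $\ep$. By Proposition \ref{move}, all of them are
attainable.

The equation is thus solvable, for every $\omb$-valued terminal value, on
every deterministic interval of length at most $r^2$. Divide $[0;T]$ into
finitely many such intervals and solve backwards from $U$. The resulting
solution satisfies $\E\int_0^T\|Z_t\|^2dt<\infty$ by Lemma \ref{inv}(a).
This proves Theorem \ref{main}. \hfill$\square$

\section{Applications}

\subsection{Random drifts}

Conditions \eqref{lip} and \eqref{bound} served only to obtain
\eqref{fcoord}. Theorem \ref{main} therefore holds for every progressive
random drift $f_t(x,z)$ that satisfies \eqref{fcoord} and $(H)$. No Markov
structure and no regularity in the random parameter are required.

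\subsection{Small domains and regular geodesic balls}

For any connection, each point has a neighbourhood carrying a function
$\Psi$ as in Subsection \ref{hyp}, with $p=2$ \cite[(4.59)]{E}. For the
Levi-Civita connection, a regular geodesic ball carries one for some $p$
\cite{K91}. These are the two settings of \cite[Theorem 1.3.1]{B2}, whose
drifts also satisfy \eqref{fcoord}. That theorem thus follows from the
same proof.

\end{document}
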